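\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal shapes of planar nematic droplets\\
via conformal maps and flow-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar nematic droplet is a domain of given area carrying a unit vector
field tangent to its boundary. Its energy is the Dirichlet energy of the field
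plus the perimeter. Geng and Lin found a minimizer with two cusps among
symmetric domains bounded by graphs. They showed that its boundary has
Weil--Petersson regularity, which does not imply $C^1$. We prove that the
boundary is real analytic away from the cusps and determine the shape of the
cusps. We also show that symmetry and the graph property need not be assumed.
Among Lipschitz droplets of arbitrary topology we solve the problem
explicitly: the unique minimizer is a round annulus. This follows from the
sharp inequality $4\pi A\le P^2\tanh(D/4\pi)$ between area, perimeter and
Dirichlet energy. Both results start from the idea behind the flow-line
identity of Viklund and Wang.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\C$ be a bounded open set with rectifiable boundary, and let
$n:\Omega\to\T$ be a unit vector field tangent to $\partial\Omega$. The pair
$(\Omega,n)$ models a droplet of nematic liquid crystal with strong tangential
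anchoring. Its energy is
\begin{equation}\label{eq:E}
 E(\Omega,n)=\int_\Omega|\nabla n|^2+|\partial\Omega|,
\end{equation}
where $|\partial\Omega|$ is the length of the boundary. Other positive weights
on the two terms can be removed by scaling. The \emph{droplet problem} asks
for the shape that minimizes $E$ when the area $|\Omega|=V$ is given.

The mathematical study of such problems goes back to Lin and Poon \cite{LP}.
They arise as sharp interface limits of the isotropic--nematic transition
\cite{LinW}, and existence theorems in several classes of domains are proved
in \cite{LiW,GP}. Much less is known about the minimizers under tangential
anchoring. The boundary condition involves the tangent of the unknown curve,
so the first term of \eqref{eq:E} is nonlocal, scale invariant, and of higher
order than the perimeter.

The closest earlier work is by Geng and Lin \cite{GL}. They assume that
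$\Omega$ is symmetric about a line and is bounded by a graph over that line,
with vertical pieces allowed. In this class they construct a minimizer with
two cusps. They prove that its boundary arcs are chord-arc, with normal in VMO
and arclength parametrization in $H^{3/2}$, and they point out that this is
the regularity of Weil--Petersson curves. It is exactly the regularity at
which the energy is critical. To our knowledge it has remained open whether
the boundary is even $C^1$, and whether the two geometric assumptions can be
dropped.

Weil--Petersson curves are also the curves of finite Loewner energy. The
flow-line identity of Viklund and Wang \cite{VW} expresses this energy as the
least Dirichlet energy of a unit vector field in the plane tangent to the
curve. The reason is that, on each side of the curve, the best angle is
$\arg F'$ for a conformal map $F$, and $\arg F'$ has the same energy as the
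conformal factor $\log|F'|$. Length and area are explicit in the conformal
factor as well. We use this observation to remove the free boundary from
\eqref{eq:E}.

\subsection{Droplets with two poles}

A \emph{bipolar droplet} consists of a Jordan domain $\Omega$ with rectifiable
boundary, two distinct points $p_\pm\in\partial\Omega$ called poles, and a
field $n\in W^{1,2}(\Omega;\T)$. We require that on both boundary arcs $n$
equals a.e.\ the unit tangent pointing from $p_-$ to $p_+$. No symmetry or
further regularity is assumed.

\begin{thm}[Bipolar droplets]\label{thm:bipolar}
For every $V>0$, the energy attains its minimum among bipolar droplets of area
$V$. After a rigid motion, every minimizer has the form
\[
 \Omega=\{x+iy:\ |x|<a,\ |y|<f(x)\},\qquad p_\pm=\pm a,
\]
and the following statements hold.
\begin{enumerate}
\item The function $f$ is even, positive and real analytic on $(-a,a)$, and
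$f'<0$ on $(0,a)$.
\item We have $f\in C^2[-a,a]$ and $f(\pm a)=f'(\pm a)=0$, $f''(\pm a)=1/2$.
\item The field $n$ is continuous on $\overline\Omega$ and real analytic on
$\overline\Omega\smallsetminus\{\pm a\}$.
\item Let $-\Delta\psi=1$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. Away
from the poles, the curvature $\kappa$ of $\partial\Omega$ satisfies
\begin{equation}\label{eq:serrin}
 1+2\kappa=\frac{|\partial\Omega|}{|\Omega|}\,|\nabla\psi|.
\end{equation}
\end{enumerate}
\end{thm}

In particular $f(x)\sim(a-|x|)^2/4$ at the poles, whatever the area. The proof
is given in Sections~\ref{sec:strip} and~\ref{sec:reflection}. The regularity
problem left by \cite{GL} is settled as a consequence.

\begin{cor}\label{cor:GL}
Every minimizer in the class of Geng and Lin is a minimizer among all bipolar
droplets of its area. Its boundary is therefore real analytic except at the
two cusps.
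\end{cor}

\subsection{Lipschitz droplets}

A simply connected Lipschitz domain carries no tangent unit field of finite
energy, which is why cusps appear above. A droplet can also avoid this
obstruction by opening a hole. Our second theorem is a sharp isoperimetric
inequality for Lipschitz sets of any topology.

\begin{thm}[Isoperimetric inequality]\label{thm:iso}
Let $\Omega\subset\C$ be a nonempty bounded open set with Lipschitz boundary.
Suppose that $n\in W^{1,2}(\Omega;\T)$ is tangent to $\partial\Omega$ a.e. Then
\begin{equation}\label{eq:iso}
 4\pi|\Omega|\le|\partial\Omega|^2\,
 \tanh\Big(\frac1{4\pi}\int_\Omega|\nabla n|^2\Big).
\end{equation}
Equality holds if and only if $\Omega=\{r<|z-z_0|<R\}$ and
$n=\pm i(z-z_0)/|z-z_0|$ for some $z_0\in\C$ and $0<r<R$.
\end{thm}

This determines the optimal Lipschitz droplet for every area. See
Section~\ref{sec:iso} for the proofs.

\begin{cor}\label{cor:ring}
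Among Lipschitz droplets of area $V$, the energy has a unique minimizer up to
translation and the sign of $n$. It is the annulus of Theorem~\ref{thm:iso}
with
\[
 \pi(R^2-r^2)=V,\qquad \frac1r-\frac1R=1 .
\]
The minimal energy is $2\pi\big(\log(R/r)+R+r\big)$.
\end{cor}

\begin{rem}
Replacing $n$ by $in$ gives the corresponding results for fields that are
normal to the boundary, with either sign. Also,
$|\nabla n|^2=(\operatorname{div}n)^2+(\operatorname{curl}n)^2$ and the
minimizer is divergence free. So Corollary~\ref{cor:ring} remains true if the
splay term $(\operatorname{div}n)^2$ is given any weight larger than $1$.
\end{rem}

\subsection{Discussion}

Let $F$ map a strip or a cylinder conformally onto the droplet and put
$u=\log|F'|$. We use the following dictionary. Each of its lines has a
counterpart for half-planes in \cite{VW}.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Droplet} & \textbf{Conformal factor}\\ \hline
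Optimal field $n$ & $F'/|F'|$\\ \hline
Flow-lines of $n$ & Images of horizontal lines\\ \hline
Elastic energy & $\int|\nabla u|^2$\\ \hline
Perimeter and area & Integrals of $e^u$ and $e^{2u}$\\ \hline
Curvature of the boundary & $e^{-u}\partial_\nu u$\\ \hline
\end{tabular}
\end{center}
Conformal maps have also been used to compute planar nematic textures in the
physics literature, see \cite{BOS}.

For Theorem~\ref{thm:bipolar} we minimize over all harmonic $u$, without
asking that $F$ be injective. The Euler--Lagrange equation is then semilinear
on a fixed domain, and it is \eqref{eq:serrin}. It remains to prove that the
resulting immersed droplet is embedded. For this we use the reflection method
of Alexandrov \cite{A} and Serrin \cite{S}. Serrin already allowed Neumann
data that depend monotonically on the curvature, for smooth embedded domains.
Here the two cusps decide where the moving line stops. For
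Theorem~\ref{thm:iso} we cut the droplet along its flow-lines, and compare the
part outside each flow-line with the round annulus of equal area and
perimeter.

We do not prove that the bipolar minimizer is unique. We also do not compare
its energy with that of the annulus, or treat droplets with further cusps.

\medskip
\noindent\textbf{Conventions:}
We write $\zeta=\xi+i\eta$ for the conformal coordinate and $\nu$ for the
outer normal. The boundary of a disk has positive curvature. Boundary values
of $n$ are the traces of $n\circ F$, where $F$ is a conformal parametrization.
On chord-arc boundary arcs, in particular Lipschitz ones, they agree with the
usual traces \cite[Appendix~A]{VW}.

\section{Preliminaries}

Let $S=\{|\eta|<1\}$. For a function $u$ on $S$ with $\nabla u\in L^2(S)$, set
\[
 \cD(u)=\int_S|\nabla u|^2,\qquad \cP(u)=\int_{\partial S}e^u\,d\xi,\qquad
 \cA(u)=\int_Se^{2u}.
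\]
Let $\cX$ be the set of harmonic functions on $S$ with $\cD(u)+\cP(u)<\infty$.
It contains, for instance, $-\log|\zeta^2+4|$.

For $k\in\Z$, let $Q_k=S\cap\{k<\xi<k+1\}$ and
$I_k=\partial Q_k\cap\partial S$. Define $m_k=m_k(u)$ so that $\log m_k$ is
the mean of $u$ over $Q_k$. For $1\le q<\infty$ we have
\begin{gather}
 \|e^u\|_{L^q(Q_k)}+\|e^u\|_{L^q(I_k)}\le Cm_k,\qquad
 m_k\le C\int_{I_k}e^u\,d\xi,\label{eq:MT}\\
 |\log(m_{k+1}/m_k)|\le C\|\nabla u\|_{L^2(Q_k\cup Q_{k+1})},\label{eq:slow}
\end{gather}
where $C$ depends only on $q$ and an upper bound for $\cD(u)$. The first
estimate is the Moser--Trudinger inequality and its trace version. The other
two follow from the Jensen, trace and Poincar\'e inequalities. In particular,
$\sum_km_k\le C\cP(u)$, and $\cA(u)<\infty$ for $u\in\cX$.

\subsection{Flow-line identity for droplets}

We need to know that $F'/|F'|$ is the best tangent field, without assuming
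regularity of the boundary. This rests on the following local statement,
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
Let $F$ be univalent in a half-disk $B^+\subset\{\eta>0\}$ with diameter
$I\subset\R$. Assume that $\int_J|F'(\xi+i\eta)|\,d\xi$ stays bounded as
$\eta\to0+$ for each compact interval $J\subset I$. Let $\Theta$ be harmonic
with finite Dirichlet energy in $B^+$, and suppose $e^{i\Theta}=F'/|F'|$ a.e.\
on $I$. Then $\arg F'-\Theta$ extends harmonically across $I$ and is constant
on $I$.
\end{lemma}

By the theorem of F.~and M.~Riesz, the bound on $F'$ holds for conformal maps
onto domains bounded by finitely many disjoint rectifiable Jordan curves, see
\cite[Chapter~6]{P}. We also recall that a map of class $W^{1,2}_{\rm loc}$
from a simply connected planar domain to $\T$ has a lift $e^{i\Theta}$ with
$\Theta\in W^{1,2}_{\rm loc}$ \cite{BZ}.

\begin{prop}\label{prop:strip}
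Let $(\Omega,n)$ be a bipolar droplet. Let $F:S\to\Omega$ be conformal with
$F(\pm\infty)=p_\pm$, and let $u=\log|F'|$. Then $\cA(u)=|\Omega|$,
$\cP(u)=|\partial\Omega|$ and
\[
 \cD(u)\le\int_\Omega|\nabla n|^2,
\]
with equality if and only if $n\circ F=F'/|F'|$.
\end{prop}

\begin{proof}
The formulas for area and length are standard. Write $n\circ F=e^{i\Theta_0}$,
and let $\Theta$ be the harmonic function with
$\Theta_0-\Theta\in W_0^{1,2}(S)$. Then $\cD(\Theta)\le\int_\Omega|\nabla n|^2$,
with equality only if $\Theta=\Theta_0$. Since $\cD(u)=\cD(\arg F')$, it
suffices to show that $H=\arg F'-\Theta$ is constant. The boundary condition
then places the constant in $2\pi\Z$.

By Lemma~\ref{lem:local}, $H$ is harmonic on the closed strip and constant on
each side. Choose $c_0,c_1$ so that $H_0=H-c_0-c_1\eta$ vanishes on
$\partial S$. Koebe's distortion theorem and $\cD(\Theta)<\infty$ give
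$|\nabla H|\le C/(1-|\eta|)$. Hence
\[
 \int_{-1}^1|H_0(\xi+i\eta)|\,d\eta\le C(1+|\xi|).
\]
The $j$th sine coefficient of $H_0(\xi+i\,\cdot)$ is a combination of
$e^{\pm\pi j\xi/2}$, so it vanishes. Thus $H_0=0$.

The Cauchy--Riemann equations now give $u_\xi=\Theta_\eta+c_1$. On the real
axis this tends to $c_1$ as $\xi\to\pm\infty$. But $F$ is bounded, so $u$ is
bounded above on the real axis. Therefore $c_1=0$.
\end{proof}

\begin{prop}\label{prop:cylinder}
Let $(\Omega,n)$ be as in Theorem~\ref{thm:iso}, with $\Omega$ connected. Then
$\Omega$ is doubly connected. If $F$ maps the cylinder
$Z=(\R/2\pi\Z)\times(0,\ell)$ conformally onto $\Omega$ and $u=\log|F'|$, then
\[
 \int_Z|\nabla u|^2\le\int_\Omega|\nabla n|^2,
\]
with equality if and only if $n\circ F=\pm F'/|F'|$.
\end{prop}

\begin{proof}
Let $\gamma$ be a component of $\partial\Omega$, with counterclockwise unit
tangent $\tau$. A partition of unity over the Lipschitz charts gives a
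Lipschitz field $t:\gamma\to\T$ with $\langle t,\tau\rangle\ge c>0$ a.e.
Mollifying the arclength parametrization of $\gamma$ gives a smooth Jordan
curve whose tangent has positive inner product with $t$. So $t$ has degree
$1$.

The function $\langle n,t\rangle\in H^{1/2}(\gamma)$ omits $(-c,c)$. Its sign
is therefore an integer-valued function in $H^{1/2}(\gamma)$, hence constant.
It follows that $n=\pm\tau$ with a single sign on $\gamma$, and that
$n|_\gamma$ has degree $1$. For a map in $W^{1,2}(\Omega;\T)$, the degree on
the outer boundary equals the sum of the degrees on the inner boundaries
\cite{BN}. So $\Omega$ has exactly one hole.

On the universal cover of $Z$, write $n\circ F=e^{i\Theta_0}$. Let $\Theta$ be
harmonic with $\Theta_0-\Theta\in W_0^{1,2}(Z)$. The function
$H=\arg F'-\Theta$ changes by a constant under $\zeta\mapsto\zeta+2\pi$. By
Lemma~\ref{lem:local}, applied to $\Theta$ or $\Theta+\pi$, it is constant on
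each boundary line. Hence $H$ is periodic, and $H=c_0+c_1\eta$. Since
$\partial_\eta\arg F'=u_\xi$ has integral zero over $Z$, we get
\[
 \int_\Omega|\nabla n|^2\ge\int_Z|\nabla\Theta|^2
 =\int_Z|\nabla u|^2+2\pi\ell c_1^2 .
\]
Equality in the proposition means that $\Theta=\Theta_0$ and $c_1=0$.
\end{proof}

\subsection{An inequality for closed curves}

The next lemma bounds the energy between two infinitesimally close flow-lines.
Their distance is described by a function $w$.

\begin{lemma}\label{lem:leaf}
Let $\gamma$ be a smooth Jordan curve with length $2\pi\rho$, enclosed area
$\alpha\pi\rho^2$ and curvature $\kappa$. For a smooth function $w>0$ of the
arclength $s$, put
\[
 N=\rho^2\,\frac{\int_\gamma(w_s^2/w+\kappa^2w)\,ds}{\int_\gamma w\,ds},
 \qquad
 p=\rho\,\frac{\int_\gamma\kappa w\,ds}{\int_\gamma w\,ds}.
\]
Then
\begin{equation}\label{eq:leaf}
 N\ge|p|,\qquad N\ge4p-3,\qquad N\ge2-\alpha.
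\end{equation}
If $N=|p|$, then $\gamma$ is a circle and $w$ is constant.
\end{lemma}

The bound $N\ge1$ is a theorem of Exner, Harrell and Loss \cite{EHL} on the
operator $-\partial_s^2+\kappa^2/4$. The last inequality in \eqref{eq:leaf}
improves it by the isoperimetric deficit $1-\alpha\ge0$.

\begin{proof}
By scaling, assume that $\rho=1$ and that $w$ has mean $1$. We use the real
inner product of $L^2(ds/2\pi;\C)$. Let $\tau=e^{i\theta}=\sum_k\tau_ke^{iks}$
be the counterclockwise unit tangent. Then $\tau_0=0$ and
$\sum|\tau_k|^2=1$. Since $\theta$ increases by $2\pi$ along $\gamma$, we can
expand
\[
 \chi:=\sqrt w\,e^{i\theta/2}=\sum_{k\text{ odd}}c_ke^{iks/2},\qquad
 \sum|c_k|^2=1.
\]
We have $4|\chi_s|^2=w_s^2/w+\kappa^2w$ and
$2\Im(\bar\chi\chi_s)=\kappa w$. Thus
\[
 N=\sum k^2|c_k|^2,\qquad p=\sum k|c_k|^2.
\]
The first two inequalities follow, because $k^2\ge|k|$ and $k^2\ge4k-3$ for
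odd $k$.

For the third, let $\chi_0=c_1e^{is/2}+c_{-1}e^{-is/2}$, $m=\|\chi_0\|^2$ and
$b=\max(|\tau_1|,|\tau_{-1}|)$. The map $\phi\mapsto\tau\bar\phi$ is an
orthogonal involution that fixes $\chi$. Hence
$m=\langle\chi,\frac12(\chi_0+\tau\bar\chi_0)\rangle$. Using $\tau_0=0$ we find
\[
 m^2\le\tfrac12\big(m+\langle\chi_0,\tau\bar\chi_0\rangle\big)
 =\tfrac12\big(m+\Re(c_1^2\bar\tau_1+c_{-1}^2\bar\tau_{-1})\big)
 \le\tfrac12m(1+b).
\]
So $m\le(1+b)/2$, and $N\ge m+9(1-m)\ge5-4b$. On the other hand, Hurwitz's
formula for the area gives
\[
 \alpha=\Big|\sum_{k\ne0}\frac{|\tau_k|^2}k\Big|\ge b^2-(1-b^2)\ge4b-3.
\]
Adding the two estimates, we obtain $N+\alpha\ge2$.

If $N=|p|$, then only $k=\pm1$ can occur, so $N=1$. Then $\alpha=1$, so
$\gamma$ is a circle and $\kappa=1$. Now $N=1$ forces $w_s=0$.
\end{proof}

\section{Proofs of main results}

\subsection{Bipolar droplets: existence and analyticity}\label{sec:strip}

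Fix $V>0$. By Proposition~\ref{prop:strip}, every bipolar droplet of area $V$
has energy at least
\begin{equation}\label{eq:relaxed}
 e(V)=\inf\{\cD(u)+\cP(u):\ u\in\cX,\ \cA(u)=V\}.
\end{equation}
Adding constants to $u$ shows that $e(V)$ is also the infimum over $\cX$ of
\[
 \mathcal J(u)=\cD(u)+\sqrt{V/\cA(u)}\;\cP(u).
\]

\begin{prop}\label{prop:exist}
The infimum \eqref{eq:relaxed} is attained.
\end{prop}

\begin{proof}
We use a concentration-compactness argument. Let $u_l$ be a minimizing
sequence, with $\cD(u_l)\to D_\infty$ and $\cP(u_l)\to P_\infty$. For each $l$,
list the integers as $k_{l,1},k_{l,2},\dots$ in decreasing order of
$m_k(u_l)$. By \eqref{eq:MT}, the $j$th largest value is at most $C/j$. So the
rectangles $Q_k$ of rank larger than $J$ contribute at most $C/J$ to
$\cA(u_l)$.

Pass to a subsequence along which each $m_{k_{l,j}}(u_l)$ converges, and each
difference $k_{l,j}-k_{l,j'}$ is eventually constant or tends to $\pm\infty$.
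Discard the ranks for which the first limit is zero. Divide the remaining
ranks into classes with bounded differences, and choose one rank $j$ from each
class. Along a further subsequence, $u_l(\cdot+k_{l,j})$ converges weakly in
$W^{1,2}$ on bounded parts of $S$. Denote the limits by $v_i$, one for each
class. They are harmonic.

By \eqref{eq:MT} and \eqref{eq:slow}, the exponentials are uniformly
integrable on bounded parts of $S$ and $\partial S$, so their integrals over
such parts converge. Different classes move infinitely far apart. Together
with the tail bound $C/J$, this gives
\[
 \cD(v_i)\le D_\infty,\qquad \sum_i\cP(v_i)\le P_\infty,\qquad
 \sum_i\cA(v_i)=V.
\]
Hence $\cP(v_i)\le P_\infty\cA(v_i)/V$ for some $i$. For this $i$,
\[
 \mathcal J(v_i)\le D_\infty+P_\infty\sqrt{\cA(v_i)/V}\le e(V),
\]
so $v_i$ plus a suitable constant is a minimizer.
\end{proof}

From now on, $u$ is any minimizer of \eqref{eq:relaxed}. Let $\psi$ be the
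Green potential of $e^{2u}$ in $S$, so that $-\Delta\psi=e^{2u}$ and $\psi=0$
on $\partial S$. Put $\lambda=\cP(u)/V$.

\begin{prop}\label{prop:reg}
The functions $u$ and $\psi$ are real analytic up to $\partial S$. On
$\partial S$, the functions $\kappa=e^{-u}\partial_\nu u$ and
$g=-e^{-u}\partial_\nu\psi$ satisfy
\begin{equation}\label{eq:EL}
 1+2\kappa=\lambda g,\qquad g>0.
\end{equation}
As $|\xi|\to\infty$, the functions $\nabla u$, $\psi$ and $g$ tend to zero
uniformly. Moreover, $e^u\le Cm_k$ on $Q_k$.
\end{prop}

\begin{proof}
We have $m_k\to0$ and, by \eqref{eq:slow}, $m_{k+1}/m_k\to1$ as
$|k|\to\infty$. In particular $m_j\le Cm_ke^{|j-k|/4}$. The Green function of
$S$ has a logarithmic singularity and is $O(e^{-|\xi-\xi'|})$ for
$|\xi-\xi'|\ge1$. So \eqref{eq:MT} gives $\psi\le Cm_k^2$ on $Q_k$. The
$W^{2,q}$ estimate for the Dirichlet problem then gives
\begin{equation}\label{eq:psi}
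 \|\psi\|_{C^{1,1/2}(\overline{Q_k})}\le Cm_k^2.
\end{equation}

Let $\phi$ be the bounded harmonic extension of a function in
$C_c^\infty(\partial S)$. Differentiating $\mathcal J(u+t\phi)$ at $t=0$ and
using Green's formula, we get
\[
 2\int_S\langle\nabla u,\nabla\phi\rangle+\int_{\partial S}e^u\phi
 =\lambda\int_Se^{2u}\phi=-\lambda\int_{\partial S}\phi\,\partial_\nu\psi.
\]
Since $u$ is harmonic, this is the weak form of the boundary condition
\begin{equation}\label{eq:neumann}
 2\partial_\nu u=-e^u-\lambda\partial_\nu\psi.
\end{equation}

By \eqref{eq:MT} and \eqref{eq:psi}, the right-hand side is $O(m_k)$ in
$L^q(I_k)$ for every finite $q$. Also $\|\nabla u\|_{L^2(Q_k)}\to0$. Local
estimates for the Neumann problem therefore show that $u$ is H\"older
continuous up to $\partial S$, with
\[
 \|u-\log m_k\|_{C^{1/2}(\overline{Q_k})}\to0\qquad(|k|\to\infty).
\]
So $e^u$ is comparable to $m_k$ on $Q_k$, and the right-hand side of
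\eqref{eq:neumann} is $O(m_k)$ in $C^{1/2}(I_k)$. Schauder estimates give
$\nabla u\to0$ uniformly, and \eqref{eq:psi} gives $g=O(m_k)$ on $I_k$.
Repeated use of Schauder estimates shows that $u$ and $\psi$ are smooth up to
$\partial S$. Equation \eqref{eq:EL} is \eqref{eq:neumann} together with
Hopf's lemma.

Finally, put $U=2u+\lambda\psi$. Then
\[
 \Delta U=-\lambda e^{U-\lambda\psi},\quad \Delta\psi=-e^{U-\lambda\psi}
 \ \text{ in }S,\qquad
 \partial_\nu U=-e^{U/2},\quad\psi=0\ \text{ on }\partial S.
\]
The principal part consists of an uncoupled Neumann problem and Dirichlet
problem for the Laplacian. Smooth solutions of an analytic elliptic system
with analytic complementing boundary conditions are analytic up to an analytic
boundary \cite[Section~6.7]{M}. This applies to $(U,\psi)$.
\end{proof}

\subsection{Bipolar droplets: embeddedness and symmetry}\label{sec:reflection}

Choose a holomorphic $F$ on $S$ with $F'=e^{u+i\Theta}$. We do not yet know
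that $F$ is injective. Give $S$ the flat metric $e^u|d\zeta|$, for which $F$ is
a local isometry. Since $\sum m_k<\infty$, the completion of $S$ is the
compact space
\[
 M=S\cup\partial S\cup\{\pm\infty\},
\]
and $F$ and $\psi$ are continuous on $M$. We call $\pm\infty$ the poles and
the points of $\partial S$ regular boundary points. Away from the poles we use
$F=x+iy$ as a local coordinate. In this coordinate $-\Delta\psi=1$, the
boundary is analytic with curvature $\kappa$, and $g=|\nabla\psi|$ on it.

On $\partial S$ we have $|\Theta_\xi|=|\kappa|e^u$, which is integrable. Since
also $\nabla\Theta\to0$, the angle $\Theta$ extends continuously to the poles.
Integrating $F'$ along horizontal lines gives the first of the following two
facts.
\begin{enumerate}
\item[(C1)] For every $\varepsilon>0$, each pole has a neighborhood that $F$
maps into a sector of opening $\varepsilon$, with vertex at the image of the
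pole.
\item[(C2)] Let $\sigma$ be a reflection of $\C$. Suppose that $\sigma$ maps
the image of a neighborhood of a regular boundary point onto the image of a
neighborhood of a regular boundary point, possibly the same one, and maps
boundary to boundary. Then $\sigma$ preserves the set
$\{F(-\infty),F(+\infty)\}$.
\end{enumerate}
To prove (C2), let $\gamma_1$ and $\gamma_2$ be the curves $F(\R\pm i)$ through
the two points. Parametrize them by arclength on open intervals $J_1,J_2$
containing $0$, so that $\gamma_2=\sigma\circ\gamma_1$ near $0$. Their values
of $\kappa$ also agree near $0$. By analyticity, both identities hold on
$J_1\cap J_2$. By Proposition~\ref{prop:reg}, $\kappa>-1/2$ on each $J_i$ and
$\kappa\to-1/2$ at both of its ends. Hence $J_1=J_2$, and $\sigma$ maps the
endpoints of $\gamma_1$ to those of $\gamma_2$.

Translate $F$ so that $F(-\infty)+F(+\infty)=0$. A reflection as in (C2) must
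then fix the origin. We remain free to rotate $F$.

A \emph{chord} is a maximal integral curve of $\partial_y$ in $S$. Every point
of $S$ lies on exactly one chord. A chord has finite length, so it has an
upper and a lower endpoint in $M\smallsetminus S$. Let $\mu$ be the supremum
of the heights $y$ of the midpoints of all chords.

\begin{lemma}\label{lem:moving}
The following statements hold for every rotation of $F$.
\begin{enumerate}
\item[(a)] If $b$ is a regular boundary point with $y(b)\ge\mu$ and $y(b)>0$,
then the vertical component $\nu_y(b)$ of the outer normal is positive.
\item[(b)] Suppose $\mu>0$, and take chords whose midpoint heights tend to
$\mu$. Then their upper endpoints can accumulate only at a pole.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\ge\mu$. For $\zeta\in S$ with $y(\zeta)\ge t$, the chord through $\zeta$
contains a point $\iota_t(\zeta)$ of height $2t-y(\zeta)$. The map $\iota_t$ is
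continuous, and $F\circ\iota_t=\sigma_t\circ F$, where $\sigma_t$ is the
reflection in $\{y=t\}$. So
\[
 W_t=\psi\circ\iota_t-\psi
\]
is bounded and harmonic in $S\cap\{y>t\}$. It vanishes where $y=t$, and its
lower limit at points of $M\smallsetminus S$ is nonnegative. By the maximum
principle, $W_t\ge0$.

(a) Put $t=y(b)$. If $\nu_y(b)<0$, then $b$ is the lower endpoint of a chord,
whose midpoint would lie above $\mu$. So suppose $\nu_y(b)=0$. For this local
argument, move the origin of the coordinates to $b$. After reversing $x$ if
needed, $S$ is given near $b$ by $x<h(y)$, with $h$ analytic and
$h(0)=h'(0)=0$.

For small $y>0$, the chord through a nearby point $(x,y)$ extends down to
$(x,-y)$. Hence $h(-y)\ge h(y)$, and $h'''(0)\le0$. So the derivative of
$\kappa=-h''/(1+h'^2)^{3/2}$ with respect to $y$ is nonnegative at $b$. By
\eqref{eq:EL} the same holds for $g$, whose derivative at $b$ is
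$-\psi_{xy}(b)$. Thus $\psi_{xy}(b)\le0$. On the other hand,
\[
 W_t(x,y)=\psi(x,-y)-\psi(x,y)=-2\psi_{xy}(b)\,xy+O(|x|^3+|y|^3)
\]
is nonnegative near $b$ on every ray in the quadrant $x<0<y$. This forces
$\psi_{xy}(b)=0$.

Now $W_t$ extends harmonically to a neighborhood of $b$ and vanishes to order
at least three. A nonzero homogeneous harmonic polynomial of degree at least
three changes sign in every quadrant. Hence $W_t\equiv0$ near $b$. Since $S$ is
locally the set where the analytic extension of $\psi$ is positive, (C2)
applies to $\sigma_t$. This is impossible, as $t>0$.

(b) Suppose that the upper endpoints $b_j$ converge to a regular point $b$.
Then $y(b)\ge\mu>0$, so $\nu_y(b)>0$ by (a). The lengths of the chords are
therefore bounded below, and $y(b)>\mu$.

The local isometry $\iota_\mu$ extends continuously to a neighborhood of $b$ in
$M$. The distance from $\iota_\mu(b_j)$ to the lower endpoint of the $j$th
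chord tends to zero, so $b^*=\iota_\mu(b)$ lies in $M\smallsetminus S$. Every
neighborhood of $b^*$ has an image that contains a disk with $F(b^*)$ on its
boundary. By (C1), $b^*$ is not a pole.

The mirror image of a neighborhood of $b$ thus touches the boundary from
inside at the regular point $b^*$. Hence $\kappa(b^*)\le\kappa(b)$, and
$g(b^*)\le g(b)$ by \eqref{eq:EL}. We have $W_\mu\ge0$ and $W_\mu(b)=0$, and
the inner normal derivative of $W_\mu$ at $b$ is $g(b^*)-g(b)\le0$. By Hopf's
lemma, $W_\mu\equiv0$ near $b$. So (C2) applies to $\sigma_\mu$, which is again
impossible.
\end{proof}

\begin{prop}\label{prop:shape}
After a rotation, $F$ is a homeomorphism of $M$ onto the closure of a domain
$\{|x|<a,\ |y|<f(x)\}$, with $F(\pm\infty)=\pm a$. The function $f$ satisfies
statements 1 and 2 of Theorem~\ref{thm:bipolar}.
\end{prop}

\begin{proof}
Rotate $F$ so that $F(\pm\infty)=\pm a$ with $a\ge0$. The poles have height
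zero, so Lemma~\ref{lem:moving}(b) shows that $\mu\le0$. The same holds for
$-F$. Hence every chord has its midpoint at height zero. Reversing each chord
defines an isometric, anticonformal involution $\iota$ of $S$ with
$F\circ\iota=\overline F$.

The map $\iota$ extends to $M$ and, by (C1), preserves the set of poles. So
$\iota(\zeta)=\bar\zeta$ or $\iota(\zeta)=c-\bar\zeta$ with $c\in\R$. At most
two maps of this form are isometries, since no nontrivial translation
preserves $u$. If $a=0$, the argument above would apply to every rotation of
$F$ and give infinitely many. Thus $a>0$. It follows that $\iota$ fixes each
pole, and $\iota(\zeta)=\bar\zeta$.

Consequently $F$ is real on $\R$, and maps $\R$ increasingly onto $(-a,a)$.
The midpoint of every chord is fixed by $\iota$, so it lies on $\R$. Different
chords therefore lie over different values of $x$. This shows that $F$ is
injective on $S$, with image of the stated form.

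A regular boundary point of height zero would be fixed by $\iota$, so there is
none. By Lemma~\ref{lem:moving}(a), applied to $\pm F$, the tangent is nowhere
vertical. So the two boundary arcs are the graphs of $\pm f$, and $f$ is
positive and analytic. At the poles $e^{i\Theta}=1$, because $F'>0$ on $\R$.
Moreover $\kappa=-f''/(1+f'^2)^{3/2}$ tends to $-1/2$ there. This proves
statement~2.

Finally, apply Lemma~\ref{lem:moving} with the horizontal direction in place
of the vertical one. Since $f$ is positive, and strictly monotone near $\pm a$,
the set $\{f>\delta\}$ is a single interval for small $\delta>0$. This
interval tends to $(-a,a)$ as $\delta\to0$. So if the endpoints of a sequence
of horizontal chords tend to a pole, their midpoints tend to $0$. By (b),
every horizontal chord has its midpoint in $\{x\le0\}$, and likewise in
$\{x\ge0\}$. Thus $f$ is even, and (a) gives $f'<0$ on $(0,a)$.
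\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipolar}]
Let $u$ be the minimizer from Proposition~\ref{prop:exist}. By
Proposition~\ref{prop:shape}, $\Omega=F(S)$ and $n=e^{i\Theta}\circ F^{-1}$
form a bipolar droplet of area $V$. Its energy is $\cD(u)+\cP(u)=e(V)$, so it
is a minimizer.

Conversely, let $(\Omega,n)$ be any minimizer, and let $F$ be as in
Proposition~\ref{prop:strip}. Then $\log|F'|$ minimizes \eqref{eq:relaxed} and
$n\circ F=F'/|F'|$. All four statements now follow from
Propositions~\ref{prop:reg} and~\ref{prop:shape} and the continuity of
$\Theta$ on $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GL}]
The competitors of \cite{GL} are upper halves of droplets. Each is the region
between the real axis and a simple rectifiable arc along which $x$ is
nondecreasing. The angle of $n$ is zero on the axis and equals the tangent
angle on the arc. By \cite{GL}, a minimizing arc is chord-arc and meets the
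axis only at its endpoints. Reflection in the axis thus produces a bipolar
droplet, with twice the area and twice the energy.

By Theorem~\ref{thm:bipolar}, the upper half of a bipolar minimizer is itself
a competitor in \cite{GL}. So the two minimal energies agree, up to the factor
$2$, and the claim follows.
\end{proof}

\subsection{Isoperimetric inequality}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We may assume that $\Omega$ is connected. Indeed, summing \eqref{eq:iso} over
two or more components gives \eqref{eq:iso} for their union, with strict
inequality.

Let $F$ and $u$ be as in Proposition~\ref{prop:cylinder}, with $\eta=0$
corresponding to the outer boundary. For $0\le\eta\le\ell$, let $\gamma_\eta$
be the image of the circle at height $\eta$. Denote its length by
$2\pi\rho(\eta)$, and put $\rho_0=\rho(0)$. Let $A(\eta)$ and $D(\eta)$ be the
integrals of $e^{2u}$ and $|\nabla u|^2$ over the part of $Z$ below height
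$\eta$. These functions are continuous on $[0,\ell]$ and smooth on $(0,\ell)$.

Define $\alpha$, $N$ and $p$ as in Lemma~\ref{lem:leaf}, for the curve
$\gamma_\eta$ and $w=e^u$. On this curve $ds=w\,d\xi$, $u_\xi=w_s$ and
$u_\eta=-\kappa w$. Therefore
\begin{equation}\label{eq:evol}
 A'=\int_{\gamma_\eta}w\,ds>0,\qquad 2\pi\rho'=-\frac{p}{\rho}A',\qquad
 D'=\frac N{\rho^2}A'.
\end{equation}
Since $N\ge|p|$, it follows that
\begin{equation}\label{eq:length}
 2\pi|\log(\rho/\rho_0)|\le D.
\end{equation}
The classical isoperimetric inequality for $\gamma_0$ gives
\begin{equation}\label{eq:classical}
 A\le\pi\rho_0^2-\alpha\pi\rho^2.
\end{equation}

We compare the region between $\gamma_0$ and $\gamma_\eta$ with the round
annulus of the same area and perimeter. Its radii $R\ge r>0$ are given by
\[
 R+r=\rho_0+\rho,\qquad \pi(R^2-r^2)=A,
\]
and its elastic energy is $\Lambda=2\pi\log(R/r)$. At $\eta=\ell$,
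\[
 \frac{4\pi|\Omega|}{|\partial\Omega|^2}=\frac{R-r}{R+r}
 =\tanh\frac{\Lambda}{4\pi}.
\]
By Proposition~\ref{prop:cylinder}, it is thus enough to prove $\Lambda\le D$.
We distinguish two cases for $\eta$.

\smallskip
\emph{Case 1: $\rho\notin(r,R)$.} Since $R+r=\rho_0+\rho$, both $r$ and $R$
lie between $\rho$ and $\rho_0$. By \eqref{eq:length},
\begin{equation}\label{eq:case1}
 \Lambda\le2\pi|\log(\rho/\rho_0)|\le D.
\end{equation}

\emph{Case 2: $r<\rho<R$.} We claim that $\Lambda'<D'$ if $0<\eta<\ell$. Put
$X=R/\rho>1$ and $Y=r/\rho<1$. Differentiating the definitions of $R$ and $r$
and using \eqref{eq:evol}, we get
\[
 \Lambda'=\frac{A'-2\pi(R-r)\rho'}{Rr}
 =\frac{1+(X-Y)p}{XY}\,\frac{A'}{\rho^2}.
\]
So we must show that $G=XYN-1-(X-Y)p$ is positive.

Inequality \eqref{eq:classical} reads $X^2-Y^2\le(X+Y-1)^2-\alpha$. Hence
\begin{equation}\label{eq:deficit}
 1-\alpha\ge2(X+Y)(1-Y)\ge(1+X)(1+Y)(1-Y),
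\end{equation}
where the last step uses $(X-1)(1-Y)\ge0$. In particular $2(1-Y^2)\le1$, so
$Y>7/10$. Put
\[
 K=XY-\frac{X-Y}4=X\Big(Y-\frac14\Big)+\frac Y4\ge\frac{5Y-1}4>\frac58.
\]
Lemma~\ref{lem:leaf} gives $p\le1+(N-1)/4$ and $N-1\ge1-\alpha$. With
\eqref{eq:deficit} we obtain
\[
 G\ge(N-1)K-(1+X)(1-Y)\ge(1+X)(1-Y)\big((1+Y)K-1\big).
\]
This is positive, since $(1+Y)K>\frac{17}{10}\cdot\frac58>1$. The claim is
proved.

\smallskip
The function $\Lambda-D$ vanishes at $\eta=0$. Wherever it is positive we are
in Case~2, so it is strictly decreasing there. It therefore never becomes
positive, which proves \eqref{eq:iso}.

Suppose that equality holds in \eqref{eq:iso}. Then $\Lambda(\ell)=D(\ell)$
and $n\circ F=\pm F'/|F'|$. Case~2 cannot hold at $\eta=\ell$, for then
$\Lambda-D$ would be strictly decreasing near $\ell$, hence positive just
before $\ell$. So equality holds in \eqref{eq:case1} at $\eta=\ell$. By
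\eqref{eq:evol}, this forces $N=|p|$ for all $\eta$. By Lemma~\ref{lem:leaf},
$u_\xi\equiv0$, so the harmonic function $u$ is affine in $\eta$. As $\arg F'$
increases by $2\pi$ around the cylinder, $F(\zeta)=z_0+ce^{i\zeta}$. Thus
$(\Omega,n)$ has the stated form. Conversely, that pair has
$\int_\Omega|\nabla n|^2=2\pi\log(R/r)$ and gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
By Theorem~\ref{thm:iso}, a Lipschitz droplet has at least the energy of the
round annulus with the same area and perimeter, and strictly more unless it is
that annulus with its circular field. It remains to minimize
$\log(R/r)+R+r$ over $r>0$, where $R=\sqrt{r^2+V/\pi}$. The derivative with
respect to $r$ is
\[
 \frac{R+r}R\Big(1-\frac1r+\frac1R\Big).
\]
As $r$ increases, $1/r-1/R$ decreases strictly from $\infty$ to $0$. So the
unique minimum is attained where $1/r-1/R=1$.
\end{proof}

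\appendix
\section{Boundary values of $\arg F'$}\label{app}

For a general rectifiable boundary, we cannot assume that $\arg F'$ is the
Poisson integral of its boundary values. We avoid this difficulty by taking a
square root, as in the theorem of Neuwirth and Newman \cite{NN} on Hardy space
functions with positive boundary values.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\Phi$ be holomorphic in $B^+$ with $\Im\Phi=\Theta$, and put
$q=(F'e^{-\Phi})^{1/2}$. The function $\Phi$ has finite Dirichlet energy. By
the Moser--Trudinger trace inequality, every power of $|e^{-\Phi}|$ has
bounded integral over $J+i\eta$ as $\eta\to0+$, for each compact interval
$J\subset I$. By H\"older's inequality, the same is true of $|q|^{3/2}$. Hence
$q(\cdot+i\eta)$ converges in $L^1(J)$ to its a.e.\ boundary values. These are
real by hypothesis. So $q$ extends holomorphically across $I$ by Schwarz
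reflection.

Suppose that $q(\xi)=0$ for some $\xi\in I$. Finite energy implies
$\Phi'(\xi+i\eta)=o(1/\eta)$, so $|e^{\Phi(\xi+i\eta)}|\le C\eta^{-1/2}$. It
follows that
\[
 |F'(\xi+i\eta)|=|q^2e^\Phi|(\xi+i\eta)\le C\eta^{3/2}.
\]
But Koebe's distortion theorem, in a disk tangent to $I$ at $\xi$, gives
$|F'(\xi+i\eta)|\ge c\eta$. So $q$ is real and has no zeros on $I$. Therefore
$\arg F'-\Theta$, which is a branch of $2\arg q$, is harmonic across $I$ and
constant on $I$.
\end{proof}

\end{document}
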